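\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbone}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary proof of an $L^p$-Sobolev estimate]
{An elementary proof of the $L^p$-Sobolev estimate for averages over curves
with folding canonical relations}
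\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pramanik and Seeger that
averages over curves in a three-dimensional manifold, with two-sided fold
singularities, gain $1/p$ derivatives in $L^p$ for $4<p<\infty$. The decoupling
theorems of Wolff and of Bourgain and Demeter are not used. They are replaced by
a crude inequality for the parabola which follows from orthogonality.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $L^p$ regularity of averages over curves in three
dimensions. The basic example is the convolution operator
\begin{equation}\label{conv}
f\mapsto\int f(x-\gamma(s))\chi(s)\,ds,
\end{equation}
with $\chi$ a smooth cutoff and $\gamma',\gamma'',\gamma'''$ linearly
independent. Pramanik and Seeger \cite{PS07} deduced from Wolff's inequality for
the cone \cite{Wolff} that this operator maps $L^p$ to the Sobolev space
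$L^p_{1/p}$ if $p$ is large. With the decoupling theorem of Bourgain and Demeter
\cite{BD} their argument covers all $p>4$, while the estimate is false for $p<4$
by an example of Oberlin and Smith \cite{OS}. In \cite{PS} Pramanik and Seeger
extended the result to variable families of curves. Our purpose is to prove that
extension by elementary means.

Let $\Om_L$, $\Om_R$ be smooth manifolds of dimension three, and let
$\cM\subset\Om_L\times\Om_R$ be a four-dimensional submanifold whose projections
to both factors are submersions. The sections $\cM_x=\{y:(x,y)\in\cM\}$ are then
curves. With $d\sigma_x$ denoting arclength and $\chi_\circ$ smooth and
compactly supported, put
\[
\cR f(x)=\int_{\cM_x}f(y)\chi_\circ(x,y)\,d\sigma_x(y).
\]
The canonical relation of $\cR$ is the twisted conormal bundle $\cC=(N^*\cM)'$,
with the zero section removed. It comes with the projections
\[
\pi_L:\cC\to T^*\Om_L,\qquad \pi_R:\cC\to T^*\Om_R .
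\]

\subsection*{Statement of the main result}
A singular point of a map between manifolds of equal dimension is a
\emph{Whitney fold} if the kernel of the differential is a line, and the Jacobian
determinant has nonzero derivative in the direction of this line.

\begin{thm}[Pramanik and Seeger \cite{PS}]\label{mainthm}
Suppose that every singular point of $\pi_L$ and of $\pi_R$ is a Whitney fold.
Then, for $4<p<\infty$,
\[
\cR:L^p_{\mathrm{comp}}(\Om_R)\to L^p_{1/p,\mathrm{loc}}(\Om_L)
\]
is continuous.
\end{thm}

In \cite{PS} it is also assumed that the singular set $\cL\subset\cC$ projects
submersively to $\cM$. We do not use this hypothesis, and we shall see in
\S\ref{curvsect} that it follows from the others.

The proof in \cite{PS} rests on three outside results: the decoupling theorem
for the cone \cite{BD}, Cuccagna's $L^2$ estimates \cite{Cu}, and a
Calder\'on--Zygmund theorem of Pramanik, Rogers and Seeger \cite{PRS}. Most of
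its length goes into computing the curvature of the fibers of $\pi_L(\cL)$,
constructing normal forms in $x$ and $y$, and locating frequencies in plates by
means of these normal forms. Bentsen \cite{Be} adapted the method to the case
where $\pi_R$ is a blowdown. As far as we know, all earlier proofs of the gain of
$1/p$ derivatives, even for \eqref{conv}, use a decoupling theorem with sharp
exponent.

The proof below uses none of the three results. It differs from \cite{PS} in the
following respects.

(i) Sharp decoupling is not needed. For $K$ arcs of the parabola, interpolation
between the classical $L^4$ bound and the trivial $L^\infty$ bound gives the
$\ell^p$-decoupling constant $K^{1-3/p}$. \emph{Any} improvement of this exponent
yields Theorem \ref{mainthm} in the full range $p>4$, and we obtain one in
\S\ref{modelsect} by inspecting Fourier supports.

(ii) The geometry is expressed through the tangent field $N(x,t)$, $t=y_3$, of
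the curves $\{x:(x,y)\in\cM\}$. The fold condition on $\pi_L$ says that
$N,N_t,N_{tt}$ are independent. This replaces the curvature computation. The
only normalization required is to make $N$ constant in $x$ at one value of $t$.

(iii) The fold condition on $\pi_R$ says that a certain angle can serve as a
coordinate. With this, the $L^2$ bound that we need follows from Plancherel's
theorem and integration by parts.

(iv) The dyadic frequencies are added up by a telescoping sum.

Several ideas are taken from earlier work. The decomposition by the distance to
$\cL$ is due to Phong and Stein \cite{PhSt}. The plan of decoupling in $t$ step
by step, with frozen coefficients, and then interpolating between $L^2$ and
$L^\infty$ is that of \cite{PS}; see also \cite{PS07,BHS}. Reducing a cone to a
parabola by radial localization is a device from \cite{BD}. Bentsen \cite{Be}
observed that $N$ is normal to the fibers of $\pi_L(\cL)$, and that a small loss
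in the $L^2$ bound is harmless. Section \ref{modelsect} combines the
biorthogonality argument of Fefferman \cite{Fe} and C\'ordoba \cite{Co} with a
single step of the bilinear iteration of Li \cite{Li} and Guo, Li, Yung and
Zorin-Kranich \cite{GLYZ}, which is modelled on Wooley's efficient congruencing.
The use of exceptional sets in \S\ref{sobsect} comes from \cite{PRS}.

\medskip

\emph{Notation.} We write $A\lc B$ or $A=O(B)$ if $|A|\le CB$, and $A\approx B$
if $A\lc B\lc A$. The spectrum of a function is the support of its Fourier
transform. We use without proof only textbook facts: the theorems of Plancherel,
Hausdorff--Young, Riesz--Thorin and Marcinkiewicz, Schur's test, and the
Littlewood--Paley inequality \eqref{LP}.

\section{Local representations and oscillatory integrals}\label{localsect}

By a partition of unity it suffices to work near one point of $\cM$, which we
take as the origin of the coordinates. Since $\cM\to\Om_L$ is a submersion, we
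may order the coordinates $y=(y',t)\in\bbR^2\times\bbR$ so that $\cM$ is a graph
$y'=S(x,t)$, $S=(S^1,S^2)$. Thus
\begin{equation}\label{Rlocal}
\cR f(x)=\int f(S(x,t),t)\chi(x,t)\,dt .
\end{equation}
Here $\chi$ is smooth and compactly supported in the interior of $U\times W$,
where the open ball $U\subset\bbR^3$ and the compact interval $W$ are as small as
we wish, and $S$ is smooth near $\overline U\times W$. Fix a closed disc
$Y'\supset S(U\times W)$ and put $Y=Y'\times W$. Then $\cR f=\cR(f\bbone_Y)$.

Since $\cM\to\Om_R$ is a submersion, the gradients $S^1_x$, $S^2_x$ are linearly
independent. For $\tau\in\bbR^2$ define
\[
\xi(x,t,\tau)=\tau_1S^1_x+\tau_2S^2_x,\qquad
N(x,t)=S^1_x\wedge S^2_x,\qquad
\Delta_i(x,t)=\inn{N}{S^i_{xt}},
\]
and $\Delta=(\Delta_1,\Delta_2)$. Then
\begin{equation}\label{xiN}
|\xi|\approx|\tau|,\qquad \inn{\xi}{N}=0,\qquad
\inn{\xi}{N_t}=-\inn{\tau}{\Delta},
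\end{equation}
the last identity being the $t$-derivative of the preceding one. In the
coordinates $(x,t,\tau)$, $\tau\ne0$, on $\cC$ we have
\begin{equation}\label{proj}
\pi_L=(x,\xi),\qquad \pi_R=(S,t,\tau,-\inn{\tau}{S_t}).
\end{equation}

All oscillatory integrals will be estimated by the following standard lemma.

\begin{lemma}\label{ibp}
Let $0<\sigma\le1$ and $\la,\mu>0$. Let $a\in C_c^\infty(\bbR^d)$ have support of
diameter $O(1)$, and let $\phi$ be real and smooth near $\supp a$. Suppose that,
on $\supp a$,
\[
|\partial^\alpha a|\lc_\alpha\sigma^{-|\alpha|}\ \ (|\alpha|\ge0),\qquad
|\nabla\phi|\gtrsim\sigma\mu,\qquad
|\partial^\alpha\phi|\lc_\alpha\mu\ \ (|\alpha|\ge2).
\]
Then $|\int e^{i\la\phi}a\,dx|\lc_n(\la\sigma^2\mu)^{-n}$ for every integer
$n\ge0$.
\end{lemma}

\begin{proof}
By the chain rule, the derivatives of order $j$ of $V=\nabla\phi/|\nabla\phi|^2$
are $O(\mu^{-1}\sigma^{-1-j})$. Each integration by parts replaces $a$ by
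$i\la^{-1}\operatorname{div}(aV)$, which satisfies the same bounds as $a$ with an
extra factor $(\la\sigma^2\mu)^{-1}$.
\end{proof}

\section{Curvature}\label{curvsect}

The fold hypotheses enter only through the next lemma. We write
$e(\vartheta)=(\cos\vartheta,\sin\vartheta)$.

\begin{lemma}\label{geom}
\emph{(i)} The vectors $N,N_t,N_{tt}$ are linearly independent, and $\Delta\ne0$.

\emph{(ii)} Write $\Delta=|\Delta|e(\theta)$ with a smooth function
$\theta(x,t)$. Then
\[
\Phi_t(x)=(S(x,t),\theta(x,t))
\]
is a local diffeomorphism for each $t$.
\end{lemma}

\begin{proof}
(i) The map $(x,t,\tau)\mapsto(x,t,\xi)$ identifies $\cC$ with the hypersurface
$\{(x,t,\xi):\xi\ne0,\ \inn{\xi}{N(x,t)}=0\}$. Suppose, say, that $N_1\ne0$, and
write
\[
\inn{\xi}{N(x,t)}=N_1(x,t)\big(\xi_1-q(x,t,\xi_2,\xi_3)\big),\qquad \xi\in\bbR^3.
\]
Then $\pi_L$ is the map $(x,t,\xi_2,\xi_3)\mapsto(x,q,\xi_2,\xi_3)$. Its Jacobian
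is $\pm q_t$, and at a singular point its kernel is spanned by $\partial_t$. A
vector $\xi\ne0$ orthogonal to $N,N_t,N_{tt}$ would give a point of $\cC$ with
$q_t=q_{tt}=0$, that is, a singular point which is not a fold. This proves the
independence. If $\Delta=0$, then $N_t$ is parallel to $N$ by \eqref{xiN}, which
we have just excluded.

(ii) By \eqref{proj} the Jacobian of $\pi_R$ is $\pm\inn{\tau}{\Delta}$, and where
it vanishes the kernel is spanned by $V=\inn{N}{\nabla_x}$. The fold condition
therefore says that $\inn{\tau}{V\Delta}\ne0$ when $0\ne\tau\perp\Delta$. This
means that $V\theta\ne0$, and $V\theta=\det(S^1_x,S^2_x,\theta_x)$ is the Jacobian
of $\Phi_t$.
\end{proof}

We take $U$ and $W$ so small that
\begin{equation}\label{nondeg}
|\det(N,N_t,N_{tt})|\approx1,\qquad|\Delta|\approx1,
\end{equation}
and that the $\Phi_t$, $t\in W$, are diffeomorphisms of $U$ onto their images,
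with uniform bounds for the derivatives of $\Phi_t$ and $\Phi_t^{-1}$.

Since $\Delta\neq 0$, the set $\cL=\{\inn{\tau}{\Delta}=0\}$ is a line bundle over
$\cM$ with the zero section removed. In particular $\cL\to\cM$ is a submersion.

\subsection*{A model operator}
For \eqref{conv} with $\gamma(s)=(\gamma_1(s),\gamma_2(s),s)$ one finds
$N=\gamma'$ and $\Delta=(\gamma_1'',\gamma_2'')$, evaluated at $x_3-t$. Both parts
of Lemma \ref{geom} then amount to $\det(\gamma',\gamma'',\gamma''')\ne0$.

\section{Basic decompositions}\label{basicsect}

Fix $4<p<\infty$. Let $\beta\in C_c^\infty(\bbR^2)$ be supported in an annulus
$C_1^{-1}\le|\tau|\le C_1$, and let $L_k=\beta(2^{-k}D_{y'})$, $k\ge1$, be the
corresponding multiplier operators in the variables $y'$. In this section and in
\S\ref{gensect} the function $f$ is supported in $Y$. The main estimate is the
following.

\begin{thm}\label{dyadicthm}
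We have $\|\cR L_kf\|_p\lc2^{-k/p}\|f\|_p$, uniformly in $k\ge1$.
\end{thm}

Let $\eps=\eps(p)\in(0,1/4)$ be the number provided by Proposition
\ref{parabola} below. For $0\le\ell\le\ell_k:=\lfloor k/(3+\eps)\rfloor$ we write
\begin{equation}\label{lasigma}
\la=2^k,\quad\sigma=2^{-\ell},\qquad\text{so that}\quad
\la\sigma^3\ge\la^{\eps/4}.
\end{equation}
Choose $\eta_0\in C_c^\infty(\bbR)$ equal to $1$ on $[-C_1,C_1]$. Let
$\eta(s)=\eta_0(s)-\eta_0(2s)$ if $\ell<\ell_k$, and $\eta=\eta_0$ if
$\ell=\ell_k$. Suppressing $k$ and $\ell$, set
\[
m_\vartheta(\tau)=\beta(\tau)\,\eta\big(\sigma^{-1}\inn{\tau}{e(\vartheta)}\big),
\qquad a(x,t,\tau)=\chi(x,t)\,m_{\theta(x,t)}(\tau),
\]
and, for functions $h$ on $\bbR^2$,
\begin{equation}\label{Tt}
\begin{aligned}
T_th(x)&=\chi(x,t)\,\big[m_{\theta(x,t)}(\la^{-1}D)h\big](S(x,t))\\
&=\Big(\frac{\la}{2\pi}\Big)^2\int e^{i\la\inn{\tau}{S(x,t)}}a(x,t,\tau)\,
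\widehat h(\la\tau)\,d\tau .
\end{aligned}
\end{equation}
Then
\[
\cR L_k=\sum_{\ell=0}^{\ell_k}\cR_{k,\ell},\qquad
\cR_{k,\ell}f=\int T_t[f(\cdot,t)]\,dt .
\]
By \eqref{xiN} and \eqref{nondeg} we have, on $\supp a$,
\begin{equation}\label{onsupp}
|\partial_x^\alpha a|\lc_\alpha\sigma^{-|\alpha|},\qquad|\xi|\approx1,\qquad
|\inn{\xi}{N_t}|\lc\sigma,
\end{equation}
and $|\inn{\xi}{N_t}|\approx\sigma$ if $\ell<\ell_k$.

For an interval $I\subset W$ put $f_I(y',t)=f(y',t)\bbone_I(t)$. We need a bound
for short intervals, and a way to pass from an interval to shorter ones.

\begin{proposition}\label{short}
If $|I|\le\sigma$, then
$\|\cR_{k,\ell}f_I\|_p\lc\la^{-1/p}\sigma^{1-(3+\eps)/p}\|f_I\|_p$.
\end{proposition}

\begin{proposition}\label{step}
Let the integer $K$ be sufficiently large, depending only on $p$, $S$, $\chi$,
$C_1$ and $\eta_0$, and suppose that $\supp\beta$ has diameter at most $K^{-2}$.
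Let $I\subset W$ be an interval with $K\sigma\le|I|\le K^{-2}$, divided into
consecutive intervals $I_1,\dots,I_K$ of equal length. Then
\[
\|\cR_{k,\ell}f_I\|_p\le K^{1-\frac3p-\eps}
\Big(\sum_{j=1}^K\|\cR_{k,\ell}f_{I_j}\|_p^p\Big)^{1/p}+C\la^{-1}\|f_I\|_p,
\]
with $C$ independent of $k$, $\ell$, $I$ and $f$.
\end{proposition}

Proposition \ref{step} is proved in \S\ref{gensect}.

\begin{proof}[Proof that Propositions \ref{short} and \ref{step} imply Theorem
\ref{dyadicthm}]
Fix $K$ as in Proposition \ref{step}, with $K^{-2}\le|W|$. In this proof constants
may depend on $K$. After splitting $\beta$ into finitely many pieces we may assume
that its support has diameter at most $K^{-2}$.

Let $B(\delta)$ be the least constant such that
$\|\cR_{k,\ell}f_I\|_p\le B(\delta)\|f_I\|_p$ for all $f$ and all $I\subset W$ of
length $\delta$. Let $n$ be the least integer $\ge2$ with $K^{-n}<K\sigma$; then
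$K^{n-2}\le\sigma^{-1}$. By Proposition \ref{step},
\[
B(K^{-i})\le K^{1-\frac3p-\eps}B(K^{-i-1})+C\la^{-1},\qquad 2\le i<n .
\]
Proposition \ref{short} and \eqref{lasigma} give
$B(K^{-n})+\la^{-1}\lc\la^{-1/p}\sigma^{1-(3+\eps)/p}$. Since $1-3/p-\eps>0$,
iteration yields
\[
B(K^{-2})\lc\sigma^{-(1-\frac3p-\eps)}\big(B(K^{-n})+\la^{-1}\big)
\lc2^{-k/p}\,2^{-\ell\eps(1-1/p)}.
\]
Now cover $W$ by finitely many intervals of length $K^{-2}$, and sum in $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
By subdividing we may assume that $|I|\le c\sigma$, with a small constant $c$.
Put $\rho=\la^{-1}\sigma^{-2-\eps}$. The assertion follows by interpolation from
\begin{equation}\label{twoinfty}
\|\cR_{k,\ell}f_I\|_\infty\lc\sigma\|f_I\|_\infty,\qquad
\|\cR_{k,\ell}f_I\|_2^2\lc\sigma\rho\,\|f_I\|_2^2 .
\end{equation}
Each of the two factors of $m_\vartheta$ is the Fourier transform of a measure of
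total variation $O(1)$. Hence $\|T_t\|_{L^\infty\to L^\infty}\lc1$, which gives the
first bound. The second follows, on expanding the square and using Schur's test,
from
\begin{equation}\label{TT}
\|T_t^*T_s\|_{L^2\to L^2}\lc\sigma\,(1+|t-s|/\rho)^{-2},\qquad s,t\in I .
\end{equation}

To prove \eqref{TT}, we first change variables by $\Phi_t$ in the first line of
\eqref{Tt}. For each $\tau$, the $\vartheta\in[0,2\pi]$ with
$m_\vartheta(\tau)\ne0$ form a set of measure $O(\sigma)$. So Plancherel's theorem
gives
\begin{equation}\label{planch}
\|T_th\|_2^2\lc\int_0^{2\pi}\|m_\vartheta(\la^{-1}D)h\|_2^2\,d\vartheta
\lc\sigma\|h\|_2^2 .
\end{equation}
This proves \eqref{TT} for $|t-s|\le\rho$. If $\ell=\ell_k$ there is no other case,
because then $\rho\ge\sigma/16$.

Let $\ell<\ell_k$ and $|t-s|>\rho$. By \eqref{Tt}, $T_t^*T_s$ is unitarily
equivalent to a constant multiple of the operator with kernel
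\[
\cK(\tau,\tau')=\la^2\int e^{i\la\phi(x)}a(x,s,\tau')\overline{a(x,t,\tau)}\,dx,
\]
where $\phi(x)=\inn{\tau'}{S(x,s)}-\inn{\tau}{S(x,t)}$. All derivatives of $\phi$
are $O(\mu)$, with $\mu=|\tau-\tau'|+|t-s|$. We claim that
$|\nabla\phi|\gtrsim\sigma\mu$ on the support of the integrand. Since
$\nabla\phi=\xi(x,t,\tau'-\tau)+O(|t-s|)$, this is clear if $|\tau-\tau'|$ exceeds
a large multiple of $|t-s|$. Otherwise $\mu\approx|t-s|$, and by \eqref{xiN}
\begin{align*}
\inn{\nabla\phi}{N(x,t)}&=\inn{\xi(x,s,\tau')}{N(x,t)-N(x,s)}\\
&=(t-s)\inn{\xi(x,s,\tau')}{N_t(x,s)}+O(|t-s|^2).
\end{align*}
This has size $\sigma|t-s|$, since $|t-s|\le c\sigma$, and the claim follows.
Lemma \ref{ibp} now gives $|\cK|\lc\la^2(\la\sigma^2\mu)^{-n}$. By Schur's test,
for $n>2$,
\[
\|T_t^*T_s\|_{L^2\to L^2}\lc\sigma^{-4}(\la\sigma^2|t-s|)^{2-n}
=\sigma^{\eps(n-2)-4}(|t-s|/\rho)^{2-n}.
\]
Taking $n\ge2+5/\eps$ we obtain \eqref{TT}.
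\end{proof}

\section{Decoupling in a model case: the parabola}\label{modelsect}

This section is independent of the preceding ones. Let $A\ge1$, and let
$\varsigma\in C_c^\infty(\bbR)$ be equal to $1$ on $[-A,A]$. For $j\in\bbZ$ let
$\Lambda_j$ be the operator on $\bbR^2$ with Fourier multiplier
\begin{equation}\label{mult}
\varsigma(\omega_1-j)\,\varsigma(\omega_2-\omega_1^2).
\end{equation}

\begin{proposition}\label{parabola}
For $4<p<\infty$ there is an $\eps\in(0,1/4)$, depending only on $p$, such that for
all $K\ge1$
\begin{equation}\label{parabolaest}
\Big\|\sum_{j=1}^K\Lambda_jh_j\Big\|_p\le C(p,\varsigma)\,K^{1-\frac3p-2\eps}
\Big(\sum_{j=1}^K\|h_j\|_p^p\Big)^{1/p}.
\end{equation}
\end{proposition}

We use one form of orthogonality. Let $w\ge0$, and suppose that for each $\alpha$
there are at most $n$ indices $\alpha'$ with
$\int G_\alpha\overline{G_{\alpha'}}\,w\ne0$. Since
$2|G_\alpha G_{\alpha'}|\le|G_\alpha|^2+|G_{\alpha'}|^2$, it follows that
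\begin{equation}\label{orth}
\int\Big|\sum_\alpha G_\alpha\Big|^2w\le n\sum_\alpha\int|G_\alpha|^2w .
\end{equation}
In the next two lemmas $j$ runs over $K$ consecutive integers, and $g_j$ is a
Schwartz function on whose spectrum
\begin{equation}\label{spec}
\omega_1=j+O(1),\qquad\omega_2=\omega_1^2+O(1).
\end{equation}

\begin{lemma}\label{count}
For $d=2,3$,
\[
\int\Big|\sum_jg_j\Big|^{2d}\lc K^{d-2}\int\Big(\sum_j|g_j|^2\Big)^d
\le K^{2d-3}\sum_j\|g_j\|_{2d}^{2d}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{orth} with $w=1$ to the products
$G_{\mathbf j}=g_{j_1}\cdots g_{j_d}$. If the spectra of $G_{\mathbf j}$ and
$G_{\mathbf j'}$ meet, there are points $u=\mathbf j+O(1)$ and
$u'=\mathbf j'+O(1)$ in $\bbR^d$ with
\[
\sum_iu_i=\sum_iu_i',\qquad|u|^2=|u'|^2+O(1).
\]
Thus $u$ and $u'$ have the same orthogonal projection to the diagonal
$\bbR(1,\dots,1)$. Their squared distances from the diagonal differ by $O(1)$, and
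hence so do the distances. For $d=2$ this places $\mathbf j'$ within $O(1)$ of
$\mathbf j$ or of its mirror image. For $d=3$ it places $\mathbf j'$ within $O(1)$
of the circle, of radius $O(K)$, obtained by rotating $\mathbf j$ about the
diagonal. So we can take $n=O(K^{d-2})$. The second inequality is H\"older's.
\end{proof}

Using two scales, we can improve the exponent for $d=3$.

\begin{lemma}\label{gain}
$\displaystyle\int\Big|\sum_{j=1}^Kg_j\Big|^6\lc
K^{3-\frac16}\log(2K)\sum_{j=1}^K\|g_j\|_6^6$.
\end{lemma}

\begin{proof}
By adding zero terms we may assume that $K=M^2$ with $M$ an integer. For
$1\le\nu\le M$ let
\[
B_\nu=\{j:(\nu-1)M<j\le\nu M\},\qquad F_\nu=\sum_{j\in B_\nu}g_j,\qquad
s_\nu=\sum_{j\in B_\nu}\|g_j\|_6^6 .
\]
After the dilation $\omega\mapsto(\omega_1/M,\omega_2/M^2)$ the spectrum of $F_\nu$
satisfies \eqref{spec} with $\nu$ in place of $j$. By Lemma \ref{count} and the
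Cauchy--Schwarz inequality,
\begin{equation}\label{coarse}
\int\Big|\sum_\nu F_\nu\Big|^6\lc M\int\Big(\sum_\nu|F_\nu|^2\Big)^3
\le M^2\sum_{\nu,\nu'}\int|F_{\nu'}|^2|F_\nu|^4 .
\end{equation}

Fix $\nu,\nu'$ and consider the linear form $l(\omega)=\omega_2-2\nu M\omega_1$. On
the spectrum of each $g_j$,
\[
l(\omega)+(\nu M)^2=(\omega_1-\nu M)^2+O(1).
\]
It follows that $l=O(M^2)$ on the spectrum of
$|F_\nu|^4=F_\nu^2\,\overline{F_\nu^2}$. Hence, if $j,j'\in B_{\nu'}$ and
$\int g_j\overline{g_{j'}}|F_\nu|^4\ne0$, there are $u=j+O(1)$ and $u'=j'+O(1)$
with
\[
(u-u')(u+u'-2\nu M)=(u-\nu M)^2-(u'-\nu M)^2=O(M^2).
\]
Here $u+u'-2\nu M=2M(\nu'-\nu)+O(M)$. Together with the trivial bound $|j-j'|<M$,
this gives $|j-j'|\lc M/(1+|\nu-\nu'|)$; note that the last quotient is at least
$1$. By \eqref{orth} with $w=|F_\nu|^4$, and H\"older's inequality,
\[
\int|F_{\nu'}|^2|F_\nu|^4\lc\frac{M}{1+|\nu-\nu'|}\,\|F_\nu\|_6^4
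\sum_{j\in B_{\nu'}}\|g_j\|_6^2 .
\]
The last sum is at most $M^{2/3}s_{\nu'}^{1/3}$, and
$\|F_\nu\|_6^4\lc M^2s_\nu^{2/3}$ by Lemma \ref{count}. Therefore \eqref{coarse} is
bounded by a constant times
\[
M^{17/3}\sum_{\nu,\nu'}\frac{s_\nu+s_{\nu'}}{1+|\nu-\nu'|}
\lc K^{17/6}\log(2K)\sum_\nu s_\nu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{parabola}]
The multiplier of $\Lambda_j$ is that of $\Lambda_0$ composed with the affine map
$\omega\mapsto(\omega_1-j,\,\omega_2-2j\omega_1+j^2)$. So the convolution kernels
of the $\Lambda_j$ all have the same $L^1$ norm. Consider the operator
$(h_j)\mapsto\sum_j\Lambda_jh_j$ from $\ell^p(L^p)$ to $L^p$. Its norm is
$O(K^{1-3/p})$ for $p=4$ by Lemma \ref{count}, and for $p=\infty$ by the triangle
inequality. For $p=6$ it is $O(K^{1-3/p-1/42})$ by Lemma \ref{gain}. Now
interpolate between $4$ and $6$, and between $6$ and $\infty$.
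\end{proof}

By Fubini's theorem and a linear change of variables, \eqref{parabolaest} holds on
$\bbR^3$, with the same constant, if the multipliers \eqref{mult} are composed with
any linear surjection $\bbR^3\to\bbR^2$.

\section{Decoupling in the general case}\label{gensect}

We prove Proposition \ref{step}. \emph{In this section constants are independent of
$K$ unless $K$ appears as a subscript.} Write $I=[b,b+\delta]$,
$\delta_1=\delta/K$ and $r=\delta/K^2$. Then
\begin{equation}\label{scales}
\sigma\le\delta_1=Kr,\qquad\delta r=\delta_1^2,\qquad\delta\le K^{-2}.
\end{equation}

\subsection{Freezing the coefficients}
We take $\Phi_b(x)$ as a new variable, and call it $x$ again. This changes $L^p$
norms by bounded factors. It multiplies $\xi$ by the inverse transpose of
$D\Phi_b$, and $N$ by $(\det D\Phi_b)^{-1}D\Phi_b$. These matrices do not depend on
$t$, so \eqref{nondeg} and \eqref{onsupp} remain true, uniformly in $b$. In the new
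variable $S(x,b)=(x_1,x_2)$, and therefore
\begin{equation}\label{straight}
N(x,b)=(0,0,1)\quad\text{for all }x.
\end{equation}

Let $\psi\in C_c^\infty(\bbR^3)$ be nonnegative and equal to $1$ on $[0,1]^3$. For
$z\in r\bbZ^3$ put $\psi_z(x)=\psi((x-z)/r)$, so that $\sum_z\psi_z^p\approx1$. Fix
$z$ such that
\[
Z=\{(x,t,\tau)\in\supp(\psi_za):t\in I\}
\]
is not empty. There are $O(r^{-3})=O_K(\la)$ such points $z$. For large $K$, a ball
around $z$ containing $\supp\psi_z$ lies in the coordinate patch. Put
\[
\Gamma(t)=N(z,t).
\]
We claim that there is a number $\ka$ with $|\ka|\approx1$ such that, for
$(x,t,\tau)\in Z$, $\xi=\xi(x,t,\tau)$ and $s\in I$,
\begin{gather}
\inn{\xi}{\Gamma(t)}=O(\delta_1^2),\qquad
\partial_x^\alpha\inn{\xi}{\Gamma(t)}=O_\alpha(\delta),\label{G0}\\
\inn{\xi}{\Gamma'(t)}=O(\delta_1),\qquad
\inn{\xi}{\Gamma''(s)}=\ka+O(K^{-2}).\label{G12}
\end{gather}
Indeed, $\inn{\xi}{\Gamma(t)}=\inn{\xi}{N(z,t)-N(x,t)}$ by \eqref{xiN}. This smooth
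function vanishes for $x=z$ and, by \eqref{straight}, for $t=b$. So it is
$O(r\delta)$ and its $x$-derivatives are $O(\delta)$, which is \eqref{G0}. Next,
$\inn{\xi}{\Gamma'(t)}=O(\sigma+r)$ by \eqref{onsupp}. Finally, let $\ka$ be the
value of $\inn{\xi}{\Gamma''(t)}$ at some point of $Z$. Since $Z$ and $I$ have
diameter $O(K^{-2})$, we obtain \eqref{G12}. At the chosen point $|\xi|\approx1$,
while $\inn{\xi}{\Gamma}$ and $\inn{\xi}{\Gamma'}$ are $O(K^{-3})$. Thus
\eqref{nondeg} forces $|\ka|\approx1$ if $K$ is large.

\subsection{Plate localization}
For $\zeta\in\bbR^3$ write $q_\zeta(s)=\inn{\zeta}{\Gamma(s)}$. Let $\Pi_j$ be the
set of those $\zeta$ such that, for some $t\in I_j$,
\begin{equation}\label{plate}
|q_\zeta(t)|\le C_2\delta_1^2,\qquad|q_\zeta'(t)|\le C_2\delta_1,\qquad
\sup_I|q_\zeta''-\ka|\le C_2K^{-2}.
\end{equation}
Here $C_2$ is a large constant, independent of $K$. Put
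$u_j=\psi_z\cR_{k,\ell}f_{I_j}$.

\begin{lemma}\label{platelemma}
For $\zeta\notin\Pi_j$ and every $n$,
\[
|\widehat{u_j}(\la\zeta)|\lc_{K,n}\la^{-n}(1+|\zeta|)^{-n}\|f_I\|_p .
\]
\end{lemma}

\begin{proof}
For $t\in I_j$ and $\tau\in\supp\beta$ let
\[
\cJ=\int e^{i\la\phi(x)}\psi_z(x)a(x,t,\tau)\,dx,\qquad
\phi(x)=\inn{\tau}{S(x,t)}-\inn{x}{\zeta}.
\]
By \eqref{Tt}, $|\widehat{u_j}(\la\zeta)|\lc\la^2\|f_I\|_1\sup_{t,\tau}|\cJ|$, and
$\|f_I\|_1\lc\|f_I\|_p$ since $f$ is supported in $Y$. In view of \eqref{lasigma} it
suffices to show that, for every $n$,
\begin{equation}\label{Jbound}
|\cJ|\lc_{K,n}\big(\la\sigma^3(1+|\zeta|)\big)^{-n}.
\end{equation}
Fix $t$ and $\tau$. We have $\nabla\phi=\xi-\zeta$, and
$|\partial_x^\alpha(\psi_za)|\lc_{K,\alpha}\sigma^{-|\alpha|}$ by \eqref{scales}.

Suppose first that $|\xi-\zeta|>\sigma$ on the whole support of the integrand. As
$|\xi|\lc1$, we then have $|\nabla\phi|\gtrsim\sigma(1+|\zeta|)$, and
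\eqref{Jbound} follows from Lemma \ref{ibp} with $\mu=1+|\zeta|$.

Otherwise $|\xi-\zeta|\le\sigma$ at some point of the support. Then $|\zeta|\lc1$,
and by \eqref{G12} the last two conditions in \eqref{plate} hold. Since
$\zeta\notin\Pi_j$, the first one fails. By \eqref{G0} we conclude that
\[
|\inn{\nabla\phi}{\Gamma(t)}|\ge\delta_1^2\ge\sigma\delta/K
\]
on the whole support, and that the higher derivatives of $\phi$ in the direction
$\Gamma(t)$ are $O(\delta)$. We apply Lemma \ref{ibp}, with $\mu=\delta\ge\sigma$,
on each line parallel to $\Gamma(t)$. This gives \eqref{Jbound}.
\end{proof}

The plates $\Pi_j$ lie over consecutive arcs of a parabola.

\begin{lemma}\label{toparabola}
Define a linear surjection $\omega:\bbR^3\to\bbR^2$ by
\[
\omega_1(\zeta)=-\frac{q_\zeta'(b)}{\ka\delta_1},\qquad
\omega_2(\zeta)=\frac{2q_\zeta(b)}{\ka\delta_1^2}.
\]
There is a constant $A$, independent of $K$, such that $|\omega_1-j|\le A$ and
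$|\omega_2-\omega_1^2|\le A$ on $\Pi_j$.
\end{lemma}

\begin{proof}
The map is onto because $\Gamma(b)$ and $\Gamma'(b)$ are independent. Let $t$ be as
in \eqref{plate}. Write $t=b+u\delta_1$ and $q_\zeta'(t)=v\ka\delta_1$, so that
$j-1\le u\le j\le K$ and $v=O(1)$. Taylor's formula at $t$ gives
\begin{align*}
q_\zeta'(b)&=\ka\delta_1(v-u)+O(K^{-2}\delta),\\
q_\zeta(b)&=\ka\delta_1^2\big(\tfrac12u^2-uv\big)+O(\delta_1^2+K^{-2}\delta^2).
\end{align*}
Thus $\omega_1=u-v+O(1/K)$ and $\omega_2=(u-v)^2+O(1)$. Since $u-v=O(K)$, the
assertion follows.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
With this $A$, let $\Lambda_j$ now denote the operator on $\bbR^3$ whose multiplier
at the frequency $\la\zeta$ is \eqref{mult} evaluated at $\omega(\zeta)$. This
multiplier equals $1$ for $\zeta\in\Pi_j$. By Lemma \ref{platelemma} and the
Hausdorff--Young inequality,
$\|u_j-\Lambda_ju_j\|_p\lc_K\la^{-2}\|f_I\|_p$. Hence \eqref{parabolaest} gives
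\[
\|\psi_z\cR_{k,\ell}f_I\|_p\le CK^{1-\frac3p-2\eps}
\Big(\sum_{j=1}^K\|\psi_z\cR_{k,\ell}f_{I_j}\|_p^p\Big)^{1/p}
+C_K\la^{-2}\|f_I\|_p .
\]
We take the $\ell^p$ norm over the $O_K(\la)$ points $z$ and return to the original
variable $x$. This yields the asserted inequality with the factor
$C'K^{1-3/p-2\eps}$ in front of the sum, where $C'$ is independent of $K$. It
remains to take $K$ so large that $C'\le K^\eps$. \qed

\section{The $L^p$-Sobolev estimate}\label{sobsect}

Let $P_k=\varphi(2^{-k}D)$ be the Littlewood--Paley operators on $\bbR^3$, where
$\varphi$ is smooth, supported in $\{1/2\le|\zeta|\le2\}$, and
$\sum_{k\in\bbZ}\varphi(2^{-k}\zeta)=1$ for $\zeta\ne0$. For $1<p<\infty$,
\begin{equation}\label{LP}
\|u\|_{L^p_{1/p}}\lc\|u\|_p+
\Big\|\Big(\sum_{k\ge1}2^{2k/p}|P_ku|^2\Big)^{1/2}\Big\|_p .
\end{equation}
The operator \eqref{Rlocal} is bounded on every $L^p$, by Minkowski's inequality and
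the changes of variables $\Phi_t$. So Theorem \ref{mainthm} will follow once we
show that, for $f$ supported in $Y$,
\begin{equation}\label{goal}
\Big\|\sum_{k\ge1}2^{k/p}|P_k\cR f|\,\Big\|_p\lc\|f\|_p,\qquad4<p<\infty .
\end{equation}

Choose $\beta$ equal to $1$ on an annulus so large that
$|\xi(x,t,\tau)-\zeta|\gtrsim1+|\tau|$ whenever $\beta(\tau)\ne1$ and
$\zeta\in\supp\varphi$. This is possible since $|\xi|\approx|\tau|$. For such $\tau$
and $\zeta$, Lemma \ref{ibp} with $\sigma=1$ gives
\[
\int e^{i2^k(\inn{\tau}{S(x,t)}-\inn{x}{\zeta})}\chi(x,t)\,dx
=O\big(2^{-kn}(1+|\tau|)^{-n}\big).
\]
By Fourier inversion in $y'$ (for smooth $f$, and then by density), the Fourier
transform of $P_k\cR(f-L_kf)$ is therefore $O(2^{-kn}\|f\|_1)$ for every $n$. It is
supported where $|\zeta|\le2^{k+1}$, and so
\begin{equation}\label{match}
\|P_k\cR(f-L_kf)\|_p\lc2^{-k}\|f\|_p\quad\text{if }\supp f\subset Y.
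\end{equation}
Since $\cR f=\cR(f\bbone_Y)$, Theorem \ref{dyadicthm} and \eqref{match} show that,
with no condition on supports,
\begin{equation}\label{besov}
\|P_k\cR\|_{L^p\to L^p}\lc2^{-k/p},\qquad4<p<\infty .
\end{equation}

This bound improves after averaging over cubes larger than $2^{-k}$. Let $\bbE_j$ be
the operator which replaces a function by its mean on each dyadic cube of side
$2^{-j}$.

\begin{lemma}\label{avg}
For $4<p<\infty$ there is an $\eps_1>0$ such that, for $1\le j\le k$ and
$f\in L^p(\bbR^3)$,
\[
\big\|\bbE_j|P_k\cR f|\big\|_p\lc2^{-k/p}\,2^{-\eps_1(k-j)}\|f\|_p .
\]
\end{lemma}

\begin{proof}
Fix $p_0\in(4,p)$. By \eqref{besov} the sublinear operator
$f\mapsto\bbE_j|P_k\cR f|$ has norm $O(2^{-k/p_0})$ on $L^{p_0}$. We show that its
norm on $L^\infty$ is $O(2^{(j-k)/p_0})$. Interpolation then gives the lemma, with
$\eps_1=1/p_0-1/p$.

Let $|f|\le1$, let $Q$ be a dyadic cube of side $2^{-j}$, and let $3Q$ be its
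concentric triple. The set
\[
E=\{(S(x,t),t):x\in3Q\cap U,\ t\in W\}
\]
has measure $O(2^{-2j})$. By H\"older's inequality and \eqref{besov}, the mean of
$|P_k\cR(f\bbone_E)|$ over $Q$ is
\[
\lc|Q|^{-1/p_0}\,2^{-k/p_0}|E|^{1/p_0}\lc2^{(j-k)/p_0}.
\]
The function $\cR(f-f\bbone_E)$ is $O(1)$ and vanishes on $3Q$. The decay of the
kernel of $P_k$ therefore gives $|P_k\cR(f-f\bbone_E)|\lc2^{j-k}$ on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We prove \eqref{goal}. Put $v_k=2^{k/p}|P_k\cR L_kf|$ and $c_k=\|L_kf\|_p$. We have
$\sum_kc_k^p\lc\|f\|_p^p$, by interpolation between $p=2$ and $p=\infty$. In view of
\eqref{match} it suffices to show that $\int(\sum_kv_k)^p\lc\sum_kc_k^p$.

Let $v_j^*$ be the function which on each dyadic cube of side $2^{-j}$ equals the
supremum of $v_j$ over that cube. The spectrum of $P_j\cR L_jf$ lies in
$\{|\zeta|\le2^{j+1}\}$, so $v_j\lc v_j*w_j$ with
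$w_j(x)=2^{3j}(1+2^j|x|)^{-4}$. Translation by $O(2^{-j})$ changes $w_j$ by a
bounded factor. Hence also $v_j^*\lc v_j*w_j$, and $\|v_j^*\|_p\lc c_j$ by
\eqref{besov}. For $j\le k$, H\"older's inequality and Lemma \ref{avg} now give
\begin{equation}\label{cross}
\int v_kv_j^{p-1}\le\int(\bbE_jv_k)(v_j^*)^{p-1}
\lc2^{-\eps_1(k-j)}c_kc_j^{p-1}.
\end{equation}
By telescoping, followed by H\"older's inequality in $j$,
\[
\Big(\sum_kv_k\Big)^p\le p\sum_kv_k\Big(\sum_{j\le k}v_j\Big)^{p-1}
\lc\sum_k\sum_{j\le k}2^{\eps_1(k-j)/2}v_kv_j^{p-1}.
\]
We integrate and use \eqref{cross} to get
\[
\int\Big(\sum_kv_k\Big)^p\lc\sum_k\sum_{j\le k}2^{-\eps_1(k-j)/2}(c_k^p+c_j^p)
\lc\sum_kc_k^p .\qedhere
\]
\end{proof}

\section{Further remarks}

The price of avoiding \cite{BD} is a slower decay in $\ell$ of the norms of the
operators $\cR_{k,\ell}$ than that obtained in \cite{PS}. This has no effect on
Theorem \ref{mainthm}, for which any geometric decay suffices.

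Pramanik and Seeger conjecture in \cite{PS} that the theorem holds with no
assumption on $\pi_R$. We do not prove this. In the argument above that assumption
is needed only for \eqref{planch}: in \S\ref{gensect} and \S\ref{sobsect} any third
coordinate completing $S^1,S^2$ would serve as well as $\theta$.

\end{document}
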